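\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Mlemma}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Semi-parallel submanifolds of space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local structure of the semi-parallel submanifolds of Euclidean spaces, spheres and real hyperbolic spaces, in all dimensions and codimensions. On an open dense set, such a submanifold is locally a warped product of symmetric $R$-spaces, of isotropic immersions of surfaces or of spaces of constant curvature, and of a spiral tube over a submanifold with flat normal bundle. This is the extrinsic counterpart of Szab\'o's theorem on semi-symmetric spaces. It also decides, for every irreducible symmetric $R$-space, whether it is umbilic-like in the sense of Lumiste. The proof lifts the submanifold to a flat space, where the first normal space may be degenerate, and combines the polarity of the holonomy with the semi-definiteness of a Gram tensor.
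\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ferus \cite{F}, a Euclidean submanifold with parallel second fundamental form $\alpha$ is an open part of a product of an affine subspace and of standardly embedded symmetric $R$-spaces. Takeuchi \cite{T} and Backes and Reckziegel \cite{BR} extended this to the other space forms (see \cite{BCO} for an exposition). The integrability condition of the equation $\nabla\alpha=0$ is
\begin{equation}\label{eq:sp}
R^\perp(X,Y)\alpha(Z,W)=\alpha(R(X,Y)Z,W)+\alpha(Z,R(X,Y)W),
\end{equation}
and a submanifold that satisfies it is called \emph{semi-parallel}. The intrinsic analogue of \eqref{eq:sp} defines the semi-symmetric spaces, whose local structure was found by Szab\'o \cite{S} in 1982.

The extrinsic problem has been studied since Deprez \cite{D1,D2} classified the semi-parallel surfaces and hypersurfaces of Euclidean space. Dillen \cite{Di} treated hypersurfaces of the other space forms. Lumiste and his collaborators treated dimension three and codimension two. The submanifolds with flat normal bundle were described by Lumiste and by Dillen and N\"olker \cite{DN}. These results are collected in the monograph \cite{L}. There it is shown that the semi-parallel submanifolds are the second order envelopes of the parallel ones. A parallel submanifold is called \emph{umbilic-like} if, as happens for spheres, its homothetic copies have no non-trivial envelope. Lumiste posed the problem of finding the umbilic-like orbits and solved it for several series. Console and Olmos \cite{CoO} proved a related rigidity theorem under the assumption of parallel mean curvature. To our knowledge, no classification was available without restrictions on the dimension, the codimension or the normal bundle.

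In this article we give such a classification. Our passage to a flat space in the hyperbolic case follows the one used by Casta\~neda-Montoya and Olmos \cite{CO} for the normal holonomy of complex hyperbolic submanifolds. They lift the submanifold to a flat space of indefinite signature, at the price of meeting degenerate subspaces. They regain control through a Gram tensor which remains semi-definite, and through the polarity of the holonomy action. In our case the indefinite part of the second fundamental form is a single umbilical factor, whose curvature normal may be lightlike. The relevant Gram tensors are those of $\alpha$ and $\nabla\alpha$. The second one turns out to be totally symmetric, and the polarity of the holonomy forces it to vanish on all but a few factors. These exceptional factors are then integrated directly.

Let $Q$ be a simply connected space form of curvature $c$. We regard it as $\E=\R^N$ if $c=0$, and as a component of the quadric $\la v,v\ra=1/c$ in $\E=\R^{N+1}$ or $\E=\R^{N,1}$ otherwise. Normal spaces and second fundamental forms are taken in the flat space, unless we say otherwise. One of the building blocks needs a definition.

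\begin{defi}\label{def:tube}
Let $\E=\E_0\times\C^{q_1+1}\times\cdots\times\C^{q_l+1}$ be an orthogonal decomposition, where $l\ge0$, $q_i\geq 2$, and the complex factors are Euclidean. Let
$$g=(\psi,z_1,\dots,z_l):B\to\E_0\times\C^l$$
be a semi-parallel isometric immersion with flat normal bundle, such that no $z_i$ vanishes and $\la g,g\ra=1/c$ if $c\neq0$. Let $\eta_i$ be the normal component of the vector $-z_i/|z_i|^2$ of the $i$-th factor $\C$. Suppose that $\eta_1,\dots,\eta_l$ are distinct curvature normals of $g$ of multiplicity one, that $\grad(\arg z_i)$ spans the principal direction of $\eta_i$, and that $|\grad(\arg z_i)|^2=\la\eta_i,\eta_i\ra$. Then
\begin{equation}\label{eq:tube}
(p,y_1,\dots,y_l)\mapsto\big(\psi(p),z_1(p)y_1,\dots,z_l(p)y_l\big),\qquad p\in B,\quad y_i\in S^{q_i}\subset\R^{q_i+1},
\end{equation}
is called the \emph{spiral tube} with profile $g$. For $l=0$ it is $g$ itself, and then $B$ may be a point.
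\end{defi}

The simplest spiral tube with $l=1$ is Lumiste's tube $(s,y)\mapsto e^{(a+\sqrt{-1})s}y$ over a logarithmic spiral. Warped products of immersions, in the sense of N\"olker, are recalled in \S\ref{ss:warp}.

\begin{theorem}\label{thm:main}
Let $f:M\to Q$ be a semi-parallel isometric immersion. Every point of an open dense subset of $M$ has a neighbourhood of the form $M_0\times_{\rho_1}M_1\times\cdots\times_{\rho_k}M_k$, $k\ge0$, on which $f$ is a warped product of isometric immersions $f_i:M_i\to Q_i$ with the following properties.
\begin{enumerate}[(i)]
\item $f_0$ is an open part of a spiral tube.
\item The fields $\grad\rho_1,\dots,\grad\rho_k$ of $M_0$ are parallel and mutually orthogonal.
\item For each $i\geq1$ we have $\dim M_i\geq2$, and one of the following holds.
\begin{enumerate}[(a)]
\item $\rho_i$ is constant and $f_i$ is an open part of a standardly embedded irreducible symmetric $R$-space.
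\item The sectional curvature $K$ of $M_i$ depends only on the point, and the second fundamental form $\beta_i$ of $f_i$ in $Q_i$ satisfies
$$|\beta_i(X,X)|^2=4K-3|\grad\rho_i|^2-c_i$$
for all unit vectors $X$, where $c_i$ is the curvature of $Q_i$.
\end{enumerate}
\end{enumerate}
Conversely, every warped product of immersions with these properties is semi-parallel.
\end{theorem}

In case (b) the function $K$ is constant if $\dim M_i\geq3$, by Schur's lemma. As in Szab\'o's theorem, the building blocks do not form a finite list. The profiles belong to the class described in \cite{DN}, which contains every flat submanifold with flat normal bundle. The isotropic immersions in (b) depend on arbitrarily many parameters as the codimension grows (see Remark \ref{rem:ex}).

The first consequence solves Lumiste's problem for all irreducible orbits.

\begin{cor}\label{cor:umb}
Let $S$ be a standardly embedded irreducible symmetric $R$-space. The following are equivalent.
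\begin{enumerate}[(1)]
\item Every connected Euclidean submanifold, of any codimension, whose second fundamental form is at each point homothetic to that of $S$ is an open part of a homothetic copy of $S$.
\item $S$ is not a circle, a real Veronese submanifold $\R P^m$ $(m\geq2)$, or $(S^1\times S^q)/\mathbb Z_2$ $(q\geq2)$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:complete}
Let $f:M\to\R^N$ be a real analytic semi-parallel immersion of a connected complete manifold, no open part of which is an extrinsic product. Then $f$ is parallel, or $M$ is flat with flat normal bundle, or the sectional curvature $K$ depends only on the point and $|\alpha(X,X)|^2=4K$ for all unit vectors $X$.
\end{cor}

Section 2 collects the facts that we use. In \S2.1 we express \eqref{eq:sp} in terms of a Gram tensor. In \S2.2 we recall the symmetric $R$-spaces and prove an algebraic property of their second fundamental forms. In \S2.3 and \S2.4 we discuss warped products and spiral tubes.

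Section 3 deals with the lift of the submanifold to the flat space. Its tangent bundle splits into factors, each modelled on a parallel submanifold, and we show that they are umbilical distributions.

In Section 4 we prove that the factors of rigid type split off as parallel submanifolds. This is Main Lemma \ref{lem:main}.

In Section 5 we integrate the factors modelled on $(S^1\times S^q)/\mathbb Z_2$, and we prove Theorem \ref{thm:main} and its corollaries.

\section{Preliminaries and basic facts}

\subsection{The Gram tensor}\label{ss:gram}

Let $f:M\to Q\subset\E$ be an isometric immersion of a Riemannian manifold. Its second fundamental forms in $\E$ and in $Q$ are related by $\alpha=\alpha^Q-c\la\,,\,\ra f$. Hence \eqref{eq:sp} holds in $Q$ if and only if it holds in $\E$. Moreover,
\begin{equation}\label{eq:pos}
\nabla\alpha=\nabla\alpha^Q\ \text{ takes values in the normal space of $M$ in $Q$.}
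\end{equation}
That space is positive definite, even when the span of $\alpha$ is Lorentzian or degenerate. The equations of Gauss and Ricci read
$$R(X,Y)Z=A_{\alpha(Y,Z)}X-A_{\alpha(X,Z)}Y,\qquad R^\perp(X,Y)\xi=\alpha(X,A_\xi Y)-\alpha(A_\xi X,Y),$$
and the Codazzi equation says that $\nabla\alpha$ is totally symmetric. We write $(X\wedge Y)Z=\la Y,Z\ra X-\la X,Z\ra Y$.

The \emph{Gram tensor} of $f$ is
$$G(X,Y,Z,W)=\la\alpha(X,Y),\alpha(Z,W)\ra.$$
It determines the operators $A_{\alpha(X,Y)}$ and the curvature tensor. Conversely, $G$ is determined by $R$ and by the quartic form $G(X,X,X,X)$, since a tensor with the symmetries of $G$ and with $R=0$ is totally symmetric.

\begin{lemma}\label{lem:gram}
Equation \eqref{eq:sp} holds at a point if and only if, for all tangent vectors,
\begin{equation}\label{eq:G}
\la[A_{\alpha(Z,W)},A_{\alpha(U,V)}]X,Y\ra=G(R(X,Y)Z,W,U,V)+G(Z,R(X,Y)W,U,V).
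\end{equation}
This is a homogeneous condition on $G$ alone, and it implies $R(X,Y)\cdot G=0$. An orthogonal direct sum of tensors satisfies it if and only if each summand does.
\end{lemma}

\begin{proof}
Let $w$ be the difference of the two sides of \eqref{eq:sp}. Equation \eqref{eq:G} says that $w$ is orthogonal to the span of $\alpha$. Since $w$ lies in this span, it then has length zero. But $w$ is normal to $M$ in $Q$, so $w=0$. The left side of \eqref{eq:G} changes sign when the pairs $(Z,W)$ and $(U,V)$ are interchanged, which gives $R(X,Y)\cdot G=0$. For an orthogonal direct sum, both sides vanish on vectors taken from the summands unless all six belong to the same one.
\end{proof}

\subsection{Symmetric $R$-spaces}\label{ss:R}

Let $S$ be a standardly embedded irreducible symmetric $R$-space, with any scale. Here \emph{irreducible} refers to $S$ as a submanifold, and round spheres of dimension at least one are included. Let $D$ be a tangent space of $S$, let $N$ be the span of $\alpha$, let $H$ be the mean curvature vector and put $\kappa=\la H,H\ra>0$. Since $S$ is minimal in a sphere,
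\begin{equation}\label{eq:H}
\la\alpha(X,Y),H\ra=\kappa\la X,Y\ra.
\end{equation}

\begin{lemma}\label{lem:schur}
A symmetric endomorphism of $D$ that commutes with all curvature operators $R(X,Y)$ and with all shape operators is a scalar.
\end{lemma}

\begin{proof}
It extends locally to a parallel tensor of the symmetric space $S$. This tensor commutes with all shape operators, because $\nabla\alpha=0$. If it had two eigenvalues, then $S$ would split by Moore's lemma \cite{M}.
\end{proof}

The irreducible symmetric $R$-spaces were listed by Kobayashi and Nagano \cite{KN} (see also \cite{BCO}). There are finitely many in each dimension. We divide the list into four types.

\smallskip
\noindent\emph{Umbilical type.} The round spheres $S^m$, $m\geq1$.

\smallskip
\noindent\emph{Veronese type.} The spaces $\R P^m$, $m\geq2$, embedded by $x\mapsto x\otimes x$. If $K$ is the sectional curvature, then
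\begin{equation}\label{eq:ver}
G(X,Y,Z,W)=K\big(2\la X,Y\ra\la Z,W\ra+\la X,Z\ra\la Y,W\ra+\la X,W\ra\la Y,Z\ra\big).
\end{equation}
Equivalently, all sectional curvatures equal $K$ and $|\alpha(X,X)|^2=4K$ for all unit $X$.

\smallskip
\noindent\emph{Lie type.} The spaces $(S^1\times S^q)/\mathbb Z_2=\{e^{\sqrt{-1}s}y\}\subset\C^{q+1}$, $q\geq2$.

\smallskip
\noindent\emph{Rigid type.} All the others. They form three families:
\begin{enumerate}[(R1)]
\item Locally irreducible symmetric spaces of non-constant curvature. Those of rank one are the standardly embedded $\C P^m$, $\mathbb HP^m$ $(m\geq2)$ and $\mathbb OP^2$.
\item The spaces $(S^p\times S^q)/\mathbb Z_2$, $p,q\geq2$, embedded by $(x,y)\mapsto x\otimes y$. Both factors have curvature $\kappa$.
\item The spaces $U_r/O_r$, $U_r$, $U_{2r}/Sp_r$ $(r\geq3)$ and $(S^1\cdot E_6)/F_4$. Each is locally the product of a line and an irreducible non-Hermitian symmetric space of rank at least two.
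\end{enumerate}

The spaces of Lie type and those of (R3) are the Shilov boundaries $\{\exp(\sqrt{-1}X)\}$ associated with the simple Euclidean Jordan algebras of rank at least two \cite{FK}. For them, let $e$ be a unit vector spanning the nullity of $R$, and put $J=\alpha(e,\cdot):D\to N$. Then $J$ is bijective and
\begin{equation}\label{eq:jordan}
Je=H,\qquad\la JX,JY\ra=\kappa\la X,Y\ra,\qquad\alpha(X,Y)=J(X\circ Y),\qquad R(X,Y)=\kappa[L_X,L_Y].
\end{equation}
Here $\circ$ is a commutative product with identity $e$, whose multiplication operators $L_X$ are symmetric. For the Lie type, $X\circ Y=\la X,Y\ra e$ when $X,Y\perp e$.

We regard $\alpha$ as a linear map $\Sym^2D\to N$. Let $I$ be the ideal of the symmetric algebra of $D$ generated by its kernel.

\begin{lemma}\label{lem:quartic}
If $S$ is of Lie type or of rigid type, then $N$ is spanned by the vectors $\alpha(v,v)$ with $v^4\in I$.
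\end{lemma}

\begin{proof}
Suppose that $S$ has rank one. Every unit vector $v$ is tangent to a projective line, which is totally geodesic in $S$ and is a round sphere of dimension at least two. If $w\perp v$ is a unit vector tangent to it, then $vw$ and $v^2-w^2$ lie in $I$. Hence $v^3\in I$.

Suppose now that the rank $r$ is at least two. The holonomy algebra $\mathfrak k$ is spanned by the operators $R(X,Y)$. It annihilates $G$ and, by \eqref{eq:sp}, it preserves $\ker\alpha$. It acts polarly on $D$, with the maximal flats as sections. Let $\mathfrak a$ be one of them. We first recover the known fact that $\mathfrak a$ is tangent to a Clifford torus (cf.\ \cite{EQT}).

The gradient $4A_{\alpha(X,X)}X$ of the invariant function $G(X,X,X,X)$ is normal to the holonomy orbit of $X$. So it lies in $\mathfrak a$ for regular $X\in\mathfrak a$, and then for all $X\in\mathfrak a$. By the Gauss equation, $A_{\alpha(X,Y)}Z$ is symmetric in $X,Y,Z\in\mathfrak a$. Polarizing, we see that the operators $A_{\alpha(X,Y)}$, $X,Y\in\mathfrak a$, preserve $\mathfrak a$. Their restrictions to $\mathfrak a$ commute by \eqref{eq:G}. Thus $\mathfrak a$ has an orthonormal basis $v_1,\dots,v_r$ with $\alpha(v_a,v_b)=0$ for $a\neq b$. Every vector lies in some maximal flat, so the vectors $\alpha(v_a,v_a)$ obtained in this way span $N$. It remains to prove that $v_a^4\in I$.

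We claim that some root $\beta$ satisfies $\beta(v_a)\neq0$ and $\beta(v_b)\neq0$ for some $b\neq a$. Otherwise every root is proportional or orthogonal to $v_a$. Then $v_a$ is tangent to a de Rham factor of rank one, possibly flat. This is impossible in (R1). In (R3) it gives $v_a=\pm e$, although $\alpha(e,v_b)=Jv_b\neq0$. In the remaining cases $v_1$ and $v_2$ would be tangent to the two factors of $S^p\times S^q$, $p\geq 1$, although $\alpha(v_1,v_2)$ is then a non-zero multiple of $v_1\otimes v_2$. The claim follows.

Put $\beta_a=\beta(v_a)$, and identify $\beta$ with a vector of $\mathfrak a$. There are a unit root vector $u\in D$ and $\zeta\in\mathfrak k$ such that $\zeta X=\beta(X)u$ for $X\in\mathfrak a$, and $\zeta u=-\beta$. Applying $\zeta$ once and twice to $v_av_b\in\ker\alpha$, we obtain
$$\beta_b\,v_au+\beta_a\,v_bu\in I,\qquad 2u^2-v_a^2-v_b^2\in I.$$
Therefore, modulo $I$,
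$$v_a^4\equiv v_a^2(2u^2-v_b^2)\equiv2(v_au)^2\equiv-2\frac{\beta_a}{\beta_b}\,v_av_bu^2\equiv0.\qedhere$$
\end{proof}

\subsection{Warped products}\label{ss:warp}

A distribution $V$ is \emph{umbilical}, with mean curvature $\mu\perp V$, if the component of $\nabla_XY$ in $V^\perp$ is $\la X,Y\ra\mu$ for all $X,Y\in V$. It is \emph{spherical} if, in addition, $\nabla_X\mu\in V$ for $X\in V$. It is \emph{autoparallel} if $\mu=0$. We use two theorems, for which we refer to \cite{N} and \cite{DT}.

The first is Hiepko's theorem. \emph{If $V_1,\dots,V_k$ are mutually orthogonal spherical distributions and each $V_i^\perp$ is autoparallel, then $M$ is locally a warped product $M_0\times_{\rho_1}M_1\times\cdots\times_{\rho_k}M_k$ with $V_i=TM_i$.} The mean curvature of $V_i$ is $-\grad\log\rho_i$.

A \emph{warped product representation} of $Q$ is an isometry $\Psi$ from $Q_0\times_{\sigma_1}Q_1\times\cdots\times_{\sigma_k}Q_k$ onto an open subset of $Q$. Here $Q_0$ is open in a totally geodesic submanifold and the other $Q_i$ are complete extrinsic spheres of $Q$. The \emph{warped product of the immersions} $f_i:M_i\to Q_i$ is $\Psi\circ(f_0\times\cdots\times f_k)$. Its warping functions are $\rho_i=\sigma_i\circ f_0$, and it satisfies
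\begin{equation}\label{eq:adapted}
\alpha(TM_i,TM_j)=0\qquad(i\neq j).
\end{equation}

The second is N\"olker's theorem. \emph{An isometric immersion into $Q$ of a connected warped product that satisfies \eqref{eq:adapted} is a warped product of immersions}, after the metrics of the $M_i$ are suitably scaled. If $M_0$ is a point, this is the decomposition theorem of Moore and Molzan for Riemannian products.

\begin{lemma}\label{lem:warp}
Let $f$ be a warped product of immersions.
\begin{enumerate}[(1)]
\item $G$ is the orthogonal direct sum of its restrictions to the $TM_i$ if and only if condition {\rm(ii)} of Theorem \ref{thm:main} holds.
\item For $i\geq 1$ and $\dim M_i\geq2$, the restriction of $G$ to $TM_i$ has the form \eqref{eq:ver} at every point if and only if condition {\rm(iii)(b)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\in TM_0$, $X\in TM_i$ and $Y\in TM_j$ be unit vectors, with $i,j\geq1$ and $i\neq j$. The Gauss equation, \eqref{eq:adapted} and the curvature formulas of a warped product give
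$$G(X,X,Z,Z)=-\frac{\Hess\rho_i(Z,Z)}{\rho_i},\qquad G(X,X,Y,Y)=-\frac{\la\grad\rho_i,\grad\rho_j\ra}{\rho_i\rho_j}.$$
This proves (1).

Put $a=|\grad\rho_i|$. A plane of $TM_i$ with curvature $K$ in $M_i$ has curvature $(K-a^2)/\rho_i^2$ in $M$. We compute the second fundamental form in $\E$ of a leaf of $TM_i$ in two ways: through $M$, and through the corresponding copy of $Q_i$, which is umbilical in $\E$ and has curvature $c_i/\rho_i^2$. This gives
$$G(X,X,X,X)+\frac{a^2}{\rho_i^2}=\frac{|\beta_i(\bar X,\bar X)|^2+c_i}{\rho_i^2},$$
where $\bar X$ is the unit vector of $M_i$ in the direction of $X$. Hence \eqref{eq:ver} holds if and only if $K$ does not depend on the plane and $|\beta_i(\bar X,\bar X)|^2+c_i-a^2=4(K-a^2)$.
\end{proof}

\subsection{Spiral tubes and examples}

\begin{lemma}\label{lem:tube}
Every spiral tube is semi-parallel.
\end{lemma}

\begin{proof}
Let $\eta\neq\eta'$ be curvature normals of the profile $g$, with unit principal vectors $X$ and $Y$. Then $R(X,Y)=\la\eta,\eta'\ra X\wedge Y$. Equation \eqref{eq:sp} with $(Z,W)=(X,Y)$ gives $\la\eta,\eta'\ra(\eta-\eta')=0$. So the curvature normals of $g$ are mutually orthogonal.

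The metric induced by \eqref{eq:tube} is the warped product metric with warping functions $|z_i|$. Identify $\E_0\times\C^l$ with $\E_0\times\C y_1\times\cdots\times\C y_l$. Then $\alpha$ agrees on $TB$ with the second fundamental form of $g$, and it vanishes on pairs of vectors tangent to different spheres. For $Z\in TB$ and $X,Y$ tangent to the $i$-th sphere,
$$\alpha(X,Y)=\la X,Y\ra\eta_i,\qquad\alpha(Z,X)=Z(\arg z_i)\sqrt{-1}\,X.$$
Let $e_i$ be the unit vector in the direction of $\grad(\arg z_i)$. Then $\alpha(e_i,e_i)=\eta_i$ and $\alpha(e_i,X)=|\eta_i|\sqrt{-1}\,X$. So the restriction of $G$ to $\R e_i\oplus TS^{q_i}$ is the Gram tensor of a space of Lie type. The tensor $G$ is the orthogonal direct sum of these restrictions and of its restrictions to the other principal spaces of $g$. The latter are multiples of $\la X,Y\ra\la Z,W\ra$. Now apply Lemma \ref{lem:gram}.
\end{proof}

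\begin{rem}\label{rem:ex}
The following examples show that the non-parallel cases of Theorem \ref{thm:main} occur.

(1) For the curve $z(s)=e^{(a+\sqrt{-1})s}$ in $\C$, the curvature vector is the normal component of $-z/|z|^2$, and its length equals $|\grad(\arg z)|$. The corresponding spiral tube is not parallel if $a\neq0$, since its mean curvature is not constant.

(2) Profiles need not be products. Let $\gamma=(\psi,z)$ be a unit speed curve in $S^3\subset\R^2\times\C$ that solves $\gamma''+\gamma=-u^\perp$. Here $u=(0,z/|z|^2)$, and $u^\perp$ is its component orthogonal to $\gamma$ and $\gamma'$. Put $r=|z|$, $\vartheta=\arg z$ and $\epsilon=r^2+|z'|^2-1$. One computes that $r\vartheta'$ is constant, that $\epsilon'=2r'\epsilon/r$, and that $\vartheta'^2-|u^\perp|^2=\epsilon/r^2$. So if $\epsilon=0$ and $\vartheta'\neq0$ initially, then the cone $(t,s)\mapsto t\gamma(s)$ satisfies Definition \ref{def:tube}.

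(3) Let $w_1,\dots,w_d\geq0$ have sum one, and consider
$$\varphi(x)=\big(\sqrt{w_j/j}\;x^{\otimes j}\big)_{j=1}^d,\qquad x\in S^m.$$
Along a unit speed geodesic, $\la\varphi(x(0)),\varphi(x(t))\ra=\sum_j(w_j/j)\cos^jt$. Hence $\varphi$ is isometric and $|\alpha(X,X)|^2=3\sum_j jw_j-2$ for unit $X$. It satisfies (iii)(b), with $|\grad\rho_i|=a$, exactly when $\sum_j jw_j=2-a^2$. For instance, $w_1=w_3=\frac12$ gives a compact semi-parallel submanifold with Gram tensor \eqref{eq:ver}. It is not a Veronese submanifold, because its geodesics are not circles.
\end{rem}

\section{The lift of a semi-parallel submanifold to the flat space}

From now on $f:M\to Q\subset\E$ is semi-parallel.

\begin{prop}\label{prop:point}
At each point there is an orthogonal decomposition $T_xM=D_0\oplus D_1\oplus\cdots\oplus D_s$, possibly with $D_0=0$, which has the following properties.
\begin{enumerate}[(1)]
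\item $\alpha(D_i,D_j)=0$ for $i\neq j$. The spaces $N_i=\operatorname{span}\alpha(D_i,D_i)$ are mutually orthogonal and their sum is direct.
\item On $D_0$ we have $\alpha=\la\,,\,\ra H_0$, where $\kappa_0=\la H_0,H_0\ra\leq0$.
\item For $i\geq1$ the space $N_i$ is positive definite, and $\alpha:D_i\times D_i\to N_i$ is isometric to the second fundamental form of a standardly embedded irreducible symmetric $R$-space.
\end{enumerate}
\end{prop}

\begin{proof}
A bilinear form that satisfies \eqref{eq:sp}, with $R$ and $R^\perp$ given by the equations of Gauss and Ricci, is the second fundamental form of a complete parallel submanifold $P$ of $Q$ (see \cite{BR} and \cite[Chapter 4]{L}). If $c\geq0$, the assertion follows from the theorem of Ferus, with $H_0=0$.

Let $c=-1$. By \cite{T,BR} there are two cases. In the first, $P$ is the product of a hyperbolic space in some $\R^{m,1}$, $m\geq0$, and a compact parallel submanifold of the Euclidean orthogonal complement. Then the assertion holds with $H_0$ timelike, or with $D_0=0$.

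In the second case $P$ is the image of a parallel Euclidean submanifold $P'$ under the horosphere embedding $v\mapsto(1+\frac12|v|^2,\frac12|v|^2,v)$. Then $\alpha=\alpha'+\la\,,\,\ra\xi$, where $\alpha'$ is the second fundamental form of $P'$, and $\xi=(1,1,0)$ is lightlike and normal to the horosphere. On the flat factor of $P'$ we get $H_0=\xi$. On a compact irreducible factor, with mean curvature vector $H'$, equation \eqref{eq:H} shows that $\alpha$ is the composition of $\alpha'$ with the linear isometric embedding $\eta\mapsto\eta+\la\eta,H'\ra\xi/|H'|^2$.

In all cases the sum is direct, because $N_0$ is orthogonal to the positive definite space $N_1\oplus\cdots\oplus N_s$.
\end{proof}

We call the $D_i$ the \emph{factors} of $f$. For $i\geq1$ we write $H_i$ and $\kappa_i$ for the data of \S\ref{ss:R}, and the \emph{type} of $D_i$ is that of its model. The factor $D_0$ is counted as umbilical. A point is \emph{regular} if it has a neighbourhood on which the factors are smooth distributions, their models are constant up to scale, and $H_0$ vanishes either everywhere or nowhere.

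\begin{lemma}\label{lem:regular}
The regular points form an open dense set.
\end{lemma}

\begin{proof}
The nullity $\mathcal N=\{X:G(X,\cdot,\cdot,\cdot)=0\}$ is $D_0$ if $\kappa_0=0$, and is zero otherwise. Let $\mathcal C$ be the space of symmetric endomorphisms $P$ of $T_xM$ such that $P\mathcal N=0$ and
$$G(PX,Y,Z,W)=G(X,Y,PZ,W)$$
for all tangent vectors. Take $Z\in D_j$ and $W\in D_i$ with $i\neq j$, and trace $X,Y$ over $D_i$. This gives $\kappa_i\la PZ,W\ra=0$, so $P$ preserves the factors. By the symmetries of $G$, the endomorphism $P$ can be moved to any argument. Hence it commutes with the operators $A_{\alpha(X,Y)}$ and $R(X,Y)$. By Lemma \ref{lem:schur} it is a scalar on each $D_i$, $i\geq1$. It is also a scalar on $D_0$, where $G=\kappa_0\la\,,\,\ra\la\,,\,\ra$. Thus $\mathcal C$ is the algebra spanned by the orthogonal projections onto the factors with $\kappa_i\neq0$.

On an open dense set $\mathcal N$ and $\mathcal C$ have locally constant dimension. There they are smooth bundles, and the minimal idempotents of $\mathcal C$ are locally smooth. For $i\geq1$, the restriction of $G/\kappa_i$ to $D_i$ lies in one of finitely many compact orbits of the orthogonal group, and this orbit is locally constant. Finally, we remove the boundary of the zero set of $H_0$.
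\end{proof}

In the rest of the paper we work near a regular point. A subscript $j$ on a vector denotes its component in $D_j$.

\begin{prop}\label{prop:net}
Each $D_i$ is umbilical. If $h_i$ is its mean curvature, then
\begin{equation}\label{eq:star}
(\nabla_Z\alpha)(X,Y)=\la h_i,Z\ra\alpha(X,Y)-\la X,Y\ra\alpha(h_i,Z)\qquad(X,Y\in D_i,\ Z\perp D_i).
\end{equation}
For $i\geq1$, $h_i$ is the component of $\grad\log\sqrt{\kappa_i}$ orthogonal to $D_i$. Moreover, $\nabla_XY\in D_i\oplus D_j$ for $X\in D_i$, $Y\in D_j$ and $i\neq j$.
\end{prop}

\begin{proof}
Let $X\in D_i$, $Y\in D_j$ and $Z\in D_m$, with distinct indices. Then
$$(\nabla_X\alpha)(Y,Z)=-\alpha((\nabla_XY)_m,Z)-\alpha(Y,(\nabla_XZ)_j)\in N_m\oplus N_j.$$
By the Codazzi equation this vector also lies in $N_m\oplus N_i$ and in $N_i\oplus N_j$. So it is zero, and so are both summands. One of $j,m$ is non-zero, and $\alpha$ has no nullity on the corresponding factor. Hence $\la\nabla_XY,Z\ra=0$, which is the last assertion.

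Now let $X,Y\in D_i$ and $Z\in D_j$, $j\neq i$, and put $CX=-(\nabla_XZ)_i$. The Codazzi equation gives
\begin{equation}\label{eq:C}
(\nabla_Z\alpha)(X,Y)=(\nabla_X\alpha)(Y,Z)=\alpha(CX,Y)-\alpha((\nabla_XY)_j,Z).
\end{equation}
We must show that $C$ is a scalar. If $i=0$, the left side equals $\la X,Y\ra\nabla^\perp_ZH_0$. If $H_0=0$, it follows that $(\nabla_XY)_j=0$, so $C=0$. If $H_0\neq0$, we compare components in the direct sum $N_0\oplus N_j$ and find that $\la CX,Y\ra$ is a multiple of $\la X,Y\ra$. This is valid also for lightlike $H_0$.

Let $i\geq1$. The $N_i$-component of \eqref{eq:C} shows that $\alpha(CX,Y)$ is symmetric in $X,Y$. By \eqref{eq:H}, $C$ is symmetric, and therefore it commutes with all shape operators on $D_i$. Differentiating \eqref{eq:H} in the direction of $Z$ and using \eqref{eq:C}, we get
$$\kappa_i\la CX,Y\ra=Z(\kappa_i)\la X,Y\ra-\la\alpha(X,Y),\nabla^\perp_ZH_i\ra.$$
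So $C$ is the restriction of $A_\xi$ for some $\xi\in N_i$. The Ricci equation gives $R^\perp(X,Y)\xi=0$. By \eqref{eq:sp}, $[R(X,Y),A_\xi]=A_{R^\perp(X,Y)\xi}=0$. Hence $C$ is a scalar by Lemma \ref{lem:schur}.

Thus $D_i$ is umbilical, $C=\la h_i,Z\ra\mathrm{Id}$, and \eqref{eq:C} becomes \eqref{eq:star}. Taking the trace of \eqref{eq:star} and the inner product with $H_i$, we obtain $Z(\kappa_i)=2\kappa_i\la h_i,Z\ra$.
\end{proof}

\section{Curvature blocks and the rigid factors}

A \emph{block} is a subspace $V\subset D_i$, $i\geq1$, that corresponds to a non-flat irreducible de Rham factor of the model of $D_i$. The blocks are locally smooth distributions of dimension at least two. By \S\ref{ss:R}, a factor $D_i$ with $i\geq 1$ is a line, a block, a sum of two blocks, or a sum $\R e\oplus V$ as in \eqref{eq:jordan}.

All curvature operators preserve a block $V$, and $R$ has no nullity in $V$. Moreover, $R(X,Z)=0$ and $R(X,Y)Z=0$ for $X,Y\in V$ and $Z\perp V$. The next lemma is one of Szab\'o's relations \cite{S}.

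\begin{lemma}\label{lem:perp}
If $V$ is a block, then $V^\perp$ is autoparallel.
\end{lemma}

\begin{proof}
Let $X,Y\in V$ and $Z,W\in V^\perp$. The vectors $(\nabla_XR)(Y,Z)W$ and $(\nabla_YR)(Z,X)W$ lie in $V^\perp$. The $V$-component of $(\nabla_ZR)(X,Y)W$ is $-R(X,Y)\nabla_ZW$, and it vanishes by the second Bianchi identity. Hence $\nabla_ZW\perp V$.
\end{proof}

\begin{lemma}\label{lem:jordan}
Let $D_i=\R e\oplus V$ be of Lie type or belong to {\rm(R3)}. Put $\tau=d\log\sqrt{\kappa_i}$ and $b=\tau(e)$. Then $\tau$ vanishes on $V$, and $\nabla_Xe=-bX$ for $X\in V$. Consequently $V$ is umbilical, with mean curvature $h_i+be=\grad\log\sqrt{\kappa_i}$.
\end{lemma}

\begin{proof}
In this proof all tangent vectors lie in $D_i$, and $\nabla'$ denotes the connections induced on $D_i$ and $N_i$. By \eqref{eq:jordan} we have $\nabla'_ZJ=J(\tau(Z)+\omega_Z)$, where $\omega_Z$ is skew-symmetric. The $N_i$-component of the Codazzi equation says that
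\begin{equation}\label{eq:cod}
(\tau(Z)+\omega_Z)L_X+(\nabla'_ZL)_X\quad\text{is symmetric in $Z$ and $X$.}
\end{equation}
The operators $L_X$ and $(\nabla'_ZL)_X$ are symmetric. So the skew-symmetric part of \eqref{eq:cod} is
$$\omega_ZL_X+L_X\omega_Z=\omega_XL_Z+L_Z\omega_X.$$
For $X=e$ this gives $\omega_Z=\Theta L_Z+L_Z\Theta$, where $\Theta=\frac12\omega_e$. Substituting back, we get $[\Theta,[L_Z,L_X]]=0$. Thus $\Theta$ commutes with all curvature operators. In particular $\Theta e=0$ and $\Theta V\subset V$.

By Lemma \ref{lem:perp}, $\nabla'_ee=0$. We take $X=e$ in \eqref{eq:cod} and evaluate at $e$. Since $\omega_Ze=\Theta Z$, $(\nabla'_ZL)_ee=-\nabla'_Ze$ and $(\nabla'_eL)_Ze=0$, we obtain
$$\tau(Z)e+\Theta Z-\nabla'_Ze=bZ+2\Theta Z.$$
Therefore
\begin{equation}\label{eq:e}
\tau(Z)=0,\qquad\nabla'_Ze=-bZ-\Theta Z\qquad(Z\in V).
\end{equation}

It remains to prove that $\Theta=0$. In (R3) the block $V$ is modelled on an irreducible non-Hermitian symmetric space. So no non-zero skew-symmetric endomorphism of $V$ commutes with its holonomy. For the Lie type, let $X,Y\in V$ be orthonormal fields, so that $X\circ X=e$ and $X\circ Y=0$. By \eqref{eq:cod},
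$$\omega_Ye+(\nabla'_YL)_XX=(\nabla'_XL)_YX.$$
By \eqref{eq:e}, the left side is $-bY-2\la\Theta Y,X\ra X$ and the right side is $-bY-\la\Theta X,Y\ra X$. Hence $3\la\Theta X,Y\ra=0$.

The remaining assertions follow from Proposition \ref{prop:net}.
\end{proof}

\begin{prop}\label{prop:spherical}
Every block is spherical.
\end{prop}

\begin{proof}
A block $V\subset D_i$ is umbilical. This is Proposition \ref{prop:net} if $V=D_i$, and Lemma \ref{lem:jordan} if $D_i=\R e\oplus V$. If $D_i=V\oplus V'$, then $\nabla_XY\perp V'$ for $X,Y\in V$, by Lemma \ref{lem:perp} applied to $V'$. So $V$ is umbilical with mean curvature $h_i$.

Let $\mu$ be the mean curvature of $V$. For orthonormal $X,Y\in V$ and $Z\perp V$, the Codazzi equation of the leaves of $V$ in $M$ gives $\la\nabla_X\mu,Z\ra=\la R(X,Y)Y,Z\ra=0$.
\end{proof}

\begin{lemma}\label{lem:sym}
If $D_i$ is of rigid type, then $\kappa_i$ is constant, $D_i$ is autoparallel and its leaves are locally symmetric.
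\end{lemma}

\begin{proof}
Suppose that $D_i=V\oplus V'$ belongs to (R2). By Lemma \ref{lem:perp}, the leaves of $D_i$ are locally Riemannian products. By the Gauss equation, their mixed planes have curvature $|h_i|^2$. So $h_i=0$, and $V$ and $V'$ are parallel. The function $\kappa_i$ is the curvature of each of these two de Rham factors of $M$, and hence it is constant.

In the other cases $D_i$ contains a single block $V$, modelled on an irreducible symmetric space of non-constant curvature. Let $\mu$ be its mean curvature. A leaf $F$ of $V$ has the curvature tensor
$$R^F(X,Y)=R(X,Y)|_V+|\mu|^2X\wedge Y,$$
and $|\mu|$ is constant on $F$ by Proposition \ref{prop:spherical}. By Schur's lemma $F$ is an Einstein manifold. So $\kappa_i$ and $|R^F|$ are constant on $F$, and $R^F$ is divergence free. The Bochner formula for such a curvature tensor \cite[Chapter 9]{P} reads
$$0=\tfrac12\Delta|R^F|^2=|\nabla R^F|^2+c_0\sum_{a<b}\big\la R^F(e_a,e_b)\cdot R^F,\,(e_a\wedge e_b)\cdot R^F\big\ra,$$
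where $c_0>0$ is a universal constant and $(e_a)$ is an orthonormal basis of $V$. The operators $R(X,Y)|_V$ annihilate $R^F$. Therefore
$$0=|\nabla R^F|^2+c_0|\mu|^2\sum_{a<b}|(e_a\wedge e_b)\cdot R^F|^2.$$
The last sum is positive, since $F$ does not have constant curvature. Hence $\mu=0$ and $\nabla R^F=0$. By Proposition \ref{prop:net} and Lemma \ref{lem:jordan}, $h_i=0$ and $\kappa_i$ is constant. The block $V$ is parallel, so a leaf of $D_i$ is locally $F$ or $\R\times F$.
\end{proof}

\begin{Mlemma}\label{lem:main}
Let $D_i$ be of rigid type, or of Lie type with constant $\kappa_i$. Then:
\begin{enumerate}
\item $\nabla\alpha$ vanishes on $D_i\times D_i\times D_i$. The leaves of $D_i$ are open parts of standardly embedded irreducible symmetric $R$-spaces.
\item $D_i$ is a parallel distribution of $M$.
\end{enumerate}
\end{Mlemma}

\begin{proof}
The distribution $D=D_i$ is autoparallel, its leaves are locally symmetric, and $\kappa_i$ is constant. For the rigid type this is Lemma \ref{lem:sym}. For the Lie type, Lemmas \ref{lem:perp} and \ref{lem:jordan} show that $h_i=0$ and that the block is parallel, and it has constant curvature $\kappa_i$. In the proof of (1) all tangent vectors lie in $D$. We write $T=\nabla\alpha$.

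We first show that $G|_D$ is parallel along the leaves. Transport it along a curve of a leaf to a fixed point $x$. We obtain a continuous family of tensors $G_t$ on $D_x$. Each of them is the image of $G_x$ under an orthogonal map, and all have the curvature tensor $R_x$. So they lie in one orbit of the compact group of orthogonal maps of $D_x$ that preserve $R_x$. The flat de Rham factor of the model has dimension at most one. Hence the Lie algebra of this group is spanned by the operators $R(X,Y)$, which annihilate $G_x$. The orbit is therefore finite, and $G_t$ is constant.

Put $t(Z,X,Y;U,W)=\la T(Z,X,Y),\alpha(U,W)\ra$. Since $G|_D$ is parallel,
$$t(Z,X,Y;U,W)=-t(Z,U,W;X,Y).$$
Applying this twice and using the symmetry of $T$, we see that $t$ is symmetric in $Z$ and $U$. So $t$ is totally symmetric, and then the same identity gives $t=0$. Thus $T$ is orthogonal to $N_i$.

Now consider the Gram tensor of $T$,
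$$\Lambda(Z,X,Y,Z',X',Y')=\la T(Z,X,Y),T(Z',X',Y')\ra.$$
Differentiating $t=0$ in the direction of $Z'$ gives
$$\Lambda(Z,X,Y,Z',X',Y')=-\la(\nabla^2_{Z',Z}\alpha)(X,Y),\alpha(X',Y')\ra.$$
By \eqref{eq:sp} the right side is symmetric in $Z$ and $Z'$. So $\Lambda$ is totally symmetric, as in Cartan's theory of exteriorly orthogonal forms. We regard it as a linear form on $\Sym^6D$.

Let $p\in\Sym^2D$ lie in the kernel of $\alpha$. Since $\alpha|_D$ has constant rank, $p$ extends to a section of this kernel. Then $T(Z,p)=-\alpha(\nabla_Zp)$ lies in $N_i$. It is also orthogonal to $N_i$, which is positive definite. Hence
\begin{equation}\label{eq:ker}
T(Z,p)=0\qquad(p\in\ker\alpha).
\end{equation}
It follows that $\Lambda$ vanishes on the elements of degree six of the ideal $I$. If $v^4\in I$, then
$$\la T(Z,v,v),T(Z,v,v)\ra=\Lambda(Z^2v^4)=0.$$
By \eqref{eq:pos} we conclude that $T(Z,v,v)=0$. By Lemma \ref{lem:quartic}, these squares $v^2$ together with $\ker\alpha$ span $\Sym^2D$. So \eqref{eq:ker} gives $T=0$ on $D$.

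The leaves of $D$ are totally geodesic in $M$, and $D$ is invariant under the shape operators. Hence the leaves are parallel submanifolds of $\E$. Each lies in a Euclidean affine subspace with direction $D_i\oplus N_i$, and is determined by its second fundamental form at one point. This proves (1).

Let $X\in D_i$, and let $Z\in D_j$ be a unit field, $j\neq i$. By (1), $\nabla^\perp_XH_i=0$. We differentiate $\la\alpha(Z,Z),H_i\ra=0$ in the direction of $X$ and use \eqref{eq:star} for $D_j$:
$$0=\la(\nabla_X\alpha)(Z,Z),H_i\ra=-\la\alpha(h_j,X),H_i\ra=-\kappa_i\la h_j,X\ra.$$
So $h_j\perp D_i$ for all $j\neq i$. By Proposition \ref{prop:net}, $D_i^\perp$ is autoparallel. This proves (2).
\end{proof}

\section{The geometry of the non-rigid factors}

\subsection{The factors of Lie type}

\begin{prop}\label{prop:spiral}
Suppose that every factor of $f$ is umbilical or of Lie type. Then, near a regular point, $f$ is an open part of a spiral tube, up to a translation if $c=0$.
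\end{prop}

\begin{proof}
Let $V_1,\dots,V_l$ be the blocks contained in the factors of Lie type. By Lemma \ref{lem:perp}, Proposition \ref{prop:spherical} and Hiepko's theorem, $M$ is locally a warped product $B\times_{r_1}U_1\times\cdots\times_{r_l}U_l$ with $V_i=TU_i$. We fix one of these factors, $D=\R e\oplus V$, and omit the index. We use the notation of \eqref{eq:jordan} and Lemma \ref{lem:jordan}, and we write $\mu=h+be$.

A leaf of $V$ is totally umbilical in $\E$, with mean curvature vector $\nu=H+\mu$, and $\la\nu,\nu\ra>0$. Since $q=\dim V\geq2$, it is an open part of a round sphere of a Euclidean affine subspace. In particular $\nu$ is parallel in the normal bundle of the leaf. Taking the component normal to $M$, we get $\nabla^\perp_XH+\alpha(X,\mu)=0$, that is,
\begin{equation}\label{eq:dH}
\nabla^\perp_XH=-bJX\qquad(X\in V).
\end{equation}
After scaling, $U$ is an open subset of the unit sphere $S^q$. Write the points of $M$ as $(p,y)$, where $y\in U$ and $p$ lies in the product $B'$ of the other factors. Then
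$$f(p,y)=\phi(p)+r(p)P(p)y,$$
where $\phi:B'\to\E$ and $P(p):\R^{q+1}\to\E$ is a linear isometric embedding. By Lemma \ref{lem:jordan}, $\kappa$ does not depend on $y$. Neither does $e$, because $\nabla_Ye=-bY=\nabla_eY$ for the lift of a vector field $Y$ of $U$. Thus $\theta=\sqrt\kappa\,\la\cdot,e\ra$ is a one-form on $B'$.

Let $Y\in T_yS^q$. The field $X=Y/r$ is parallel along $B'\times\{y\}$, and its image in $\E$ is $PY$. For $Z$ tangent to $B'$ we get $dP(Z)Y=\alpha(Z,X)=\la Z,e\ra JX$. The vectors $Y$, with $y\in U$, span $\R^{q+1}$. So, putting $P'=\kappa^{-1/2}dP(e)$, we have
\begin{equation}\label{eq:dP}
dP=\theta P',\qquad P'Y=\kappa^{-1/2}JX.
\end{equation}
In particular $\la P'Y_1,P'Y_2\ra=\la Y_1,Y_2\ra$ and $\la PY_1,P'Y_2\ra=0$ whenever $Y_1,Y_2$ are orthogonal to a common $y\in U$. Since $q\geq2$, such pairs contain an open subset of $\R^{q+1}\times\R^{q+1}$. Hence $P'$ is an isometric embedding whose image is orthogonal to that of $P$.

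Next we differentiate $P'$. By Lemma \ref{lem:perp}, $\nabla_Ze\perp D$, so $\nabla^\perp_Z(JX)=(\nabla_Z\alpha)(e,X)$. If $Z\perp e$, this equals $\la h,Z\ra JX$ by \eqref{eq:star}. If $Z=e$, the Codazzi equation and \eqref{eq:dH} give
$$(\nabla_e\alpha)(e,X)=(\nabla_X\alpha)(e,e)=\nabla^\perp_XH+2bJX=bJX.$$
In both cases $\nabla^\perp_Z(JX)=\tau(Z)JX$. So $\kappa^{-1/2}JX$ is a parallel normal field along $B'\times\{y\}$. Since $A_{JX}Z=\kappa\la Z,e\ra X$, we obtain
\begin{equation}\label{eq:dP'}
dP'=-\theta P.
\end{equation}

Equations \eqref{eq:dP} and \eqref{eq:dP'} imply $d\theta=0$. Write $\theta=d\vartheta$, with $\vartheta(p_0)=0$. Then
$$P=\cos\vartheta\,P(p_0)+\sin\vartheta\,P'(p_0).$$
We identify the sum of the images of $P(p_0)$ and $P'(p_0)$ with $\C^{q+1}$. Then $P=e^{\sqrt{-1}\vartheta}$ and
$$f(p,y)=\phi(p)+z(p)y,\qquad z=re^{\sqrt{-1}\vartheta}.$$
The vector $df(Z)$ is orthogonal to $PY$ and $P'Y$, and so is $dz(Z)y$. Hence $d\phi(Z)\perp\C^{q+1}$, and the component $w$ of $\phi$ in $\C^{q+1}$ is constant. If $c=0$, we remove $w$ by a translation. If $c\neq0$, then $\la f,f\ra$ does not depend on $y$, so $w\perp z(p)\R^{q+1}$ for all $p$. Since $\vartheta$ is not constant, $w=0$.

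We have found, for each $i$, a Euclidean subspace $\C^{q_i+1}$ of $\E$ in which the component of $f$ is $z_iy_i$. The functions $r_i$ and $\vartheta_i$ are constant along $V_j$, so $z_i$ is a function on $B$. In particular $df(V_j)\perp\C^{q_i+1}$ for $j\neq i$. The spaces $df(V_j)$, taken at all points, span $\C^{q_j+1}$. So these subspaces are mutually orthogonal, the remaining component of $f$ is a function $\psi$ on $B$, and $f$ has the form \eqref{eq:tube}.

It remains to check the conditions on $g=(\psi,z_1,\dots,z_l)$. This map is congruent to the restriction of $f$ to a leaf of $TB$, which is totally geodesic in $M$. So its second fundamental form is the restriction of $\alpha$ to $TB$. The space $TB$ is the sum of the umbilical factors and of the lines $\R e_i$. Hence $g$ has flat normal bundle, and its curvature normals are the mutually orthogonal vectors $H_j$. By Lemma \ref{lem:gram} it is semi-parallel. The curvature normal $H_i$ of $\R e_i$ has positive length, so it differs from all the others. It is the normal component of $\nu_i=-z_iy_i/|z_i|^2$. Finally, $\grad\vartheta_i=\sqrt{\kappa_i}\,e_i$ has the same length as $H_i$.
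\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:regular} it is enough to work near a regular point. Number the factors so that $D_1,\dots,D_k$ are those of Veronese type or of rigid type. Each of them is spherical and has an autoparallel orthogonal complement. For the Veronese type this follows from Lemma \ref{lem:perp} and Proposition \ref{prop:spherical}, since the factor is a block. For the rigid type it follows from Main Lemma \ref{lem:main}.

By Hiepko's theorem, $M$ is locally a warped product $M_0\times_{\rho_1}M_1\times\cdots\times_{\rho_k}M_k$ with $TM_i=D_i$. By Proposition \ref{prop:point}(1) and N\"olker's theorem, $f$ is a warped product of immersions $f_i$. The Gram tensor is the orthogonal direct sum of its restrictions to the $TM_i$, so (ii) holds by Lemma \ref{lem:warp}(1). If $D_i$ is of rigid type, then (iii)(a) holds by Main Lemma \ref{lem:main}. If it is of Veronese type, then (iii)(b) holds by Lemma \ref{lem:warp}(2).

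The leaves of $TM_0$ are totally geodesic in $M$, so the second fundamental form of $f_0$ is the restriction of $\alpha$. Thus $f_0$ is a semi-parallel immersion into the space form that contains $Q_0$. Its points are regular, and its factors are umbilical or of Lie type. Proposition \ref{prop:spiral} gives (i).

Conversely, let $f$ be a warped product of immersions that satisfies (i), (ii) and (iii). By Lemma \ref{lem:warp}(1), $G$ is the orthogonal direct sum of its restrictions to the $TM_i$. The restriction to $TM_0$ satisfies \eqref{eq:G} by Lemma \ref{lem:tube}. In case (iii)(a), the restriction to $TM_i$ is the Gram tensor of a parallel submanifold. In case (iii)(b) it is a multiple of such a tensor, by Lemma \ref{lem:warp}(2). So all summands satisfy \eqref{eq:G}, and $f$ is semi-parallel by Lemma \ref{lem:gram}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:umb}]
A submanifold as in (1) is semi-parallel and has a single factor. If $S$ is a sphere of dimension at least two, the submanifold is totally umbilical and the conclusion is classical. If $S$ is of rigid type, Main Lemma \ref{lem:main} gives $\nabla\alpha=0$ on a dense set, and hence everywhere. A connected parallel submanifold is determined by its second fundamental form at one point, so (1) holds. For the three families excluded in (2), counterexamples to (1) are given by curves of non-constant positive curvature, by Remark \ref{rem:ex}(3) and by Remark \ref{rem:ex}(1).
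\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complete}]
By analyticity it is enough to prove the conclusion near one regular point. If there are no blocks, then $D_0$ is the relative nullity and the other factors are lines. So $M$ is flat and has flat normal bundle.

Otherwise, let $V_1,\dots,V_m$ be all the blocks. By Hiepko's theorem, $M$ is locally a warped product with fibres tangent to the $V_j$, over a base tangent to the nullity of $R$. The mixed sectional curvatures vanish. As in Lemma \ref{lem:warp}, the gradients of the warping functions $\rho_j$ are parallel on the base and mutually orthogonal.

Suppose that $\grad\rho_1\neq0$, and let $\gamma$ be a geodesic with this initial velocity. For small $t$, the function $\rho_1(\gamma(t))=a_0+a_1t$ is not constant, while the other $\rho_j$ are constant along $\gamma$. So the scalar curvature of $M$ along $\gamma$ is $C_1+C_2(a_0+a_1t)^{-2}$, where $C_2>0$ because $V_1$ has positive scalar curvature. This function has a real pole. But the scalar curvature is analytic along the complete geodesic $\gamma$, a contradiction. Hence all the $\rho_j$ are constant and all blocks are parallel.

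Let $D_i$ contain a block. If it is of umbilical or of Veronese type, it is a block, so it is parallel. If it is of Lie type, then $\kappa_i$ is constant by Lemma \ref{lem:jordan}. So in the remaining cases $D_i$ is parallel by Main Lemma \ref{lem:main}. Since $f$ does not split locally, Moore's lemma gives $D_i=TM$. For the Veronese type this is the third alternative of the statement. For the other types $f$ is parallel.
\end{proof}

\end{document}
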